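\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
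\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hq}{\widehat{q}}

\title[Positive tangent sheaves on normal varieties]
{Positive tangent sheaves on normal projective varieties:\\ MRC fibrations and torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove structure theorems for normal projective varieties whose tangent sheaf is pseudo-effective, positively curved, or almost nef, with no assumption on the singularities. After a finite quasi-\'etale cover, the smooth locus has a smooth morphism to a principal $(\C^*)^r$-bundle over an abelian variety, with rationally connected general fibers and generically ample relative tangent sheaf. Every $r$ occurs in the pseudo-effective case, whereas $r=0$ in the other two. As an application, a rationally connected variety with almost nef tangent sheaf has vanishing augmented irregularity. This answers the first half of a question of Iwai, Matsumura, and Zhong.
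\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A projective manifold with nef tangent bundle is, up to an \'etale cover, a family of Fano manifolds over an abelian variety \cite{DPS94}. If the tangent bundle is only pseudo-effective or almost nef, the same holds with rationally connected fibers \cite{HIM22, Iwa22}. Iwai, Matsumura, and Zhong \cite[Theorems 1.1 and 1.2]{IMZ23} proved such theorems for projective klt varieties with positively curved or almost nef tangent sheaf. For pseudo-effective tangent sheaves, Matsumura \cite{Mat23} described the minimal model program, and Matsumura and Zhong \cite{MZ26a}, \cite[Theorem 6.4]{MZ26b} obtained the MRC fibration onto a torus, also for K\"ahler varieties. All these results on singular varieties assume klt singularities.

In this paper, we treat all normal projective varieties; the canonical divisor need not even be $\Q$-Cartier. In this generality the flat part of the tangent sheaf can be larger than what an abelian variety accounts for. We show that it always comes from an algebraic torus bundle over an abelian variety.

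Rational connectedness, MRC fibrations, and Albanese maps always refer to a smooth projective model. Thus the Albanese map $\alpha\colon X\dashrightarrow A$ is a rational map, defined on $X_{\reg}$. It is a morphism if $X$ has rational singularities \cite[Lemma 8.1]{Kaw85}. The augmented irregularity $\hq(X)$ is the supremum of $\dim A$ over all finite quasi-\'etale covers of $X$; for klt varieties this is the usual notion.

\begin{thm}\label{thm-psef}
Let $X$ be a normal projective variety with pseudo-effective tangent sheaf. Then there are a finite quasi-\'etale cover $\hX\to X$, a principal $(\C^*)^r$-bundle $p\colon P\to A$ over an abelian variety of dimension $\hq(X)$, and a smooth morphism $\psi\colon\hX_{\reg}\to P$ with the following properties.
\begin{enumerate}
\item The relative tangent sheaf of $\psi$, extended reflexively to $\hX$, is pseudo-effective and generically ample. The flat part of $\cT_{\hX}$ is $\psi^*\cT_P$.
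\item A very general fiber of $\psi$ is a dense open subset of a rationally connected normal projective variety with pseudo-effective tangent sheaf.
\item The map $\alpha=p\circ\psi$ is the Albanese map and the MRC fibration of $\hX$. Its normalized graph $\Gamma$ is equidimensional over $A$. Both $\Gamma$ and a very general fiber of $\Gamma\to A$ have pseudo-effective tangent sheaf.
\item We have $r=\rk\ker(\Pic A\to\Pic\hX_{\reg})$. In particular, $r=0$ if $\alpha$ is a morphism on $\hX$, for instance if $X$ is klt.
\end{enumerate}
\end{thm}

Every value of $r$ occurs (Example \ref{ex-join}). Hence the klt statements are false for normal varieties, and $P$ cannot be replaced by $A$. For the two positivity conditions of \cite{IMZ23}, on the other hand, the torus disappears.

\begin{thm}\label{thm-curved}
Let $X$ be a normal projective variety with positively curved tangent sheaf. Then some finite quasi-\'etale cover of $X$ has an everywhere-defined, locally constant fibration onto an abelian variety. Its fiber is normal and rationally connected, and has positively curved tangent sheaf.
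\end{thm}

\begin{thm}\label{thm-anef}
Let $X$ be a normal projective variety with almost nef tangent sheaf. Then there is a finite \'etale cover $\hX\to X$ whose Albanese map $\alpha\colon\hX\dashrightarrow A$, with normalized graph $\Gamma$, has the following properties.
\begin{enumerate}
\item We have $\dim A=\hq(X)$, and $d\alpha\colon\cT_{\hX}\to\cO_{\hX}^{\oplus\dim A}$ is surjective on all of $\hX$. Its kernel is almost nef and generically ample.
\item Analytically near each point, $\Gamma\to A$ is the projection of a product. In particular, it is flat, and each component of the singular locus of $\Gamma$ dominates $A$.
\item Every fiber of $\Gamma\to A$ is a rationally connected normal variety. Both $\Gamma$ and a very general fiber have almost nef tangent sheaf.
\end{enumerate}
\end{thm}

If $X$ is klt, then $\Gamma=\hX$, and (2) strengthens \cite[Theorem 1.2 (1)]{IMZ23}. In general one must pass to the graph (Example \ref{ex-anef}).

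Our first application extends \cite[Corollary 1.5]{IMZ23}, and the projective case of its pseudo-effective version in \cite{MZ26b}, to normal varieties.

\begin{cor}\label{cor-rc}
For a normal projective variety $X$ with pseudo-effective or almost nef tangent sheaf, the following are equivalent: {\rm(a)} $\cT_X$ is generically ample; {\rm(b)} $\hq(X)=0$; {\rm(c)} all finite quasi-\'etale covers of $X$ are rationally connected.
\end{cor}

Part (1) of the second application answers the first half of \cite[Question 7.4]{IMZ23}, which was posed for klt varieties. We do not settle the second half, on the bigness of $-K_X$.

\begin{cor}\label{cor-anef}
Let $X$ be a normal projective variety of dimension $n$ with almost nef tangent sheaf.
\begin{enumerate}
\item If $X$ is rationally connected, then $\hq(X)=0$.
\item If $K_X\cdot H^{n-1}\ge0$ for an ample $H$, then $X$ is an \'etale quotient of an abelian variety.
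\end{enumerate}
\end{cor}

Maximally quasi-\'etale covers and the extension theorem for reflexive forms are not available here, so we work on a resolution. We first extend the flat part of $\cT_X$ across the exceptional divisor. This step builds on the flatness criteria of H\"oring--Peternell \cite{HP19}, Cao--Deng--Matsumura \cite{CDM26}, and Langer \cite{Lan26}. The main step is to show that the projection onto the flat part, viewed as a vector-valued $1$-form, is closed and has logarithmic poles. Its residues then produce $P$. Torus bundles appear in a similar role for log smooth pairs with numerically flat logarithmic tangent bundle \cite{DLB22}.

Section \ref{sec-pre} contains preliminaries, and Section \ref{sec-flat} treats pseudo-effective sheaves of degree zero. Theorem \ref{thm-psef} is proved in Section \ref{sec-psef}, and Theorems \ref{thm-curved} and \ref{thm-anef} in Section \ref{sec-other}. The corollaries and examples are in Section \ref{sec-ex}.

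\section{Preliminaries}\label{sec-pre}

\subsection{Notation and conventions}

We work over $\C$. Throughout, $X$ is a normal projective variety of dimension $n\ge2$ (the results are clear for curves), and $H$ is a very ample line bundle on $X$. Degrees and slopes are taken with respect to $H^{n-1}$. An open set is \emph{big} if its complement has codimension at least two.

We denote by $X^\circ\subseteq X_{\reg}$ a big open set, which we shrink as needed. We denote by $\pi\colon\tX\to X$ a projective resolution that is an isomorphism over $X^\circ$ and for which $E=\tX\setminus X^\circ=\sum E_i$ is a simple normal crossing divisor. Its Albanese map is $a\colon\tX\to A$, and $q=\dim A$. Plurisubharmonic (psh) functions extend across $X\setminus X^\circ$ by normality; in particular, psh functions on $X^\circ$ are constant. There is a constant $c\ge1$ such that
\begin{equation}\label{eq-mult}
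\operatorname{mult}_xD\le cb\quad\text{for all $x\in\tX$ and all effective $D\equiv b\,\pi^*H$.}
\end{equation}
Projective bundles parametrize rank one quotients.

\subsection{Positivity of coherent sheaves}

We follow \cite[Definition 2.1]{IMZ23}. A torsion-free sheaf $\cE$ on $X$ is
\begin{itemize}
\item \emph{pseudo-effective} if for every $\ell>0$ there is $b>0$ such that the reflexive sheaf $\Sym^{[\ell b]}\cE\otimes H^b$ is generically globally generated;
\item \emph{almost nef} if it is nef on all curves not contained in some countable union of proper subvarieties (this makes sense for any coherent sheaf);
\item \emph{positively curved} if it has a singular Hermitian metric such that $\log|u|$ is psh for all local sections $u$ of $\cE^\vee$;
\item \emph{generically nef} (resp.\ \emph{generically ample}) if its minimal slope with respect to $H_1\cdots H_{n-1}$ is $\ge0$ (resp.\ $>0$) for all ample $H_i$.
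\end{itemize}
Positively curved sheaves are pseudo-effective. Pseudo-effectivity and almost nefness each imply generic nefness. Each is preserved by generically surjective maps, reflexive tensor and exterior products, and reflexive pullback to finite covers. See \cite[Section 2.3]{Vie95}, \cite{Mat23}, and \cite[Proposition 2.2, Lemma 2.6]{IMZ23}. Since $\pi^*H$ is big, a sheaf that agrees on $X^\circ$ with a nef bundle on $\tX$ is pseudo-effective.

A generically nef sheaf with $\mu^{\min}>0$ is generically ample. Indeed, the degree of a torsion-free quotient is multilinear in the $H_i$, non-negative on the ample cone, and positive at $(H,\dots,H)$.

Suppose that $\cT_X$ is generically nef. We let $\cS\subseteq\cT_X$ be the largest step of the Harder--Narasimhan filtration with $\mu^{\min}(\cS)>0$, or $0$ if there is none. We call $\cQ=(\cT_X/\cS)^{\vee\vee}$ the \emph{flat part}. It is zero or semistable of degree zero. Both sheaves are compatible with quasi-\'etale covers.

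\subsection{Exceptional divisors}

Let $D\ne0$ be an $\R$-divisor supported on $E$, and put $k=\dim\pi(\Supp D)$. A \emph{test surface} for $D$ is the intersection $\Sigma$ of $k$ general members of $|\pi^*H|$ and $n-2-k$ general very ample divisors of $\tX$. The map $\pi|_\Sigma$ is birational onto its image and contracts the non-zero divisor $D|_\Sigma$. By the Hodge index theorem,
\begin{equation}\label{eq-neg}
(D|_\Sigma)^2<0.
\end{equation}
In particular, $D$ is not $\pi$-numerically trivial, and it is not $\pi$-nef if it is effective.

\begin{lem}\label{lem-sections}
If $G$ is a numerically flat bundle on $\tX$, every section of $G\otimes\pi^*H^b$ over $X^\circ$ extends to $\tX$.
\end{lem}

\begin{proof}
Suppose that its polar divisor $D$ is non-zero. A test surface contains a $\pi$-contracted curve $C\subseteq\Supp D$ with $D\cdot C<0$. The section induces a non-zero section of $G(D)|_C$, which contradicts the nefness of $G^\vee$.
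\end{proof}

The next lemma is essentially due to Kashiwara \cite{Kas81}.

\begin{lem}\label{lem-monodromy}
After a finite quasi-\'etale cover of $X$, any given local system on $X^\circ$ has unipotent monodromy around every $E_i$.
\end{lem}

\begin{proof}
A finitely generated linear group has a neat subgroup of finite index \cite[Theorem 6.11]{Rag72}. It therefore suffices to show that the monodromy $\gamma_i$ around $E_i$ is always quasi-unipotent.

Let $\phi\colon\C/\Q\to\R$ be $\Q$-linear. Put $n_i=(\sum\phi(\lambda)^2)^{1/2}$, where $e^{2\pi\sqrt{-1}\lambda}$ runs over the eigenvalues of $\gamma_i$ with multiplicity. Suppose that $D=\sum n_iE_i\neq0$. Let $\Sigma$ be a test surface and $C$ a component of $E_i\cap\Sigma$. In a tubular neighborhood of $C$ in $\Sigma$ with $E$ removed, the loop $\gamma_i$ is central, and
\[
C^2\,[\gamma_i]+\sum_x[\gamma_{j(x)}]=0
\]
in homology. Here $x$ runs over the points where $C$ meets another component $E_{j(x)}$.

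Evaluate the determinant of each generalized eigenspace of $\gamma_i$ on this relation. Take logarithms, apply $\phi$, multiply by $\phi(\lambda)$, and sum over the eigenspaces. This gives
\[
C^2n_i^2+\sum_x\sum_{(\lambda,\mu)}\phi(\lambda)\phi(\mu)=0,
\]
where $(\lambda,\mu)$ runs over the joint exponents of the commuting operators $\gamma_i,\gamma_{j(x)}$. The Cauchy--Schwarz inequality yields $n_i(D\cdot C)\ge0$, contrary to \eqref{eq-neg}. Hence $D=0$ for every $\phi$, and all exponents are rational.
\end{proof}

\subsection{Albanese maps and homogeneous bundles}\label{subsec-hom}

A bundle $V$ on $A$ is \emph{homogeneous} if it is an iterated extension of elements of $\Pic^0A$. By \cite{Mats59, Mor59}, it can be written as a smooth bundle in the form $\bigoplus_\chi L_\chi\otimes V_\chi$, with distinct unitary flat line bundles $L_\chi$ and vector spaces $V_\chi$, so that its holomorphic structure is $\bar\partial+\sum_jN_j\,d\bar z_j$. Here the $z_j$ are linear coordinates, and the $N_j$ are commuting nilpotent endomorphisms of each $V_\chi$. We equip $V$ and $a^*V$ with the flat holomorphic connection
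\[
\nabla=d+\sum_jN_j\,d\bar z_j.
\]
This normal form is compatible with duals and tensor products. By Fourier expansion, the global holomorphic sections of $V$ are the constant vectors in $V_1$ killed by all $N_j$. In particular, they are parallel.

\begin{lem}\label{lem-alb}
Assume that $\cT_X$ is generically nef.
\begin{enumerate}
\item The map $a$ is surjective with connected fibers, and every linear representation of $\pi_1(\tX)$ has virtually abelian image. In particular, $\hq(X)\le n$.
\item If $q=\hq(X)$, then $H^1(\tX,\C_\chi)=0$ for every character $\chi\ne1$, and $H^1(A,V)\to H^1(\tX,a^*V)$ is bijective for every homogeneous $V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). Every line bundle $L\subseteq\Omega^k_{\tX}$ satisfies $L\cdot\pi^*H^{n-1}\le0$, so $\kappa(L)\le0$. Thus $\tX$ has no Bogomolov sheaf, that is, it is special. Special manifolds have the two stated properties by Campana \cite[Proposition 5.3, Theorem 7.8]{Cam04}.

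(2). Suppose that $H^1(\tX,\C_\chi)\neq0$. If $\chi$ has infinite order, a non-zero class defines a representation $\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$ that is not virtually abelian. If $\chi$ has finite order, the corresponding \'etale cover of $\tX$ has larger irregularity, and it resolves a quasi-\'etale cover of $X$. Both cases are impossible.

Hence, for $V\in\Pic^0A$, the pullback is bijective on $H^1$. It is injective on $H^2$ because $a$ is surjective. It is bijective on $H^0$ for every bundle by (1). The five lemma and induction on the rank complete the proof.
\end{proof}

\section{Pseudo-effective sheaves of degree zero}\label{sec-flat}

The first lemma is a variant of results in \cite{HP19, CDM26, Lan26}. We give a proof under our hypotheses.

\begin{lem}\label{lem-stable}
A stable pseudo-effective reflexive sheaf $\cE$ of degree zero on $X$ is Hermitian flat on a big open set.
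\end{lem}

\begin{proof}
Let $\cE$ be locally free of rank $\rho$ on $X^\circ$. Put $\cF=(\cE\otimes\det\cE)^\vee$, and let $\omega\in c_1(H)$ be a Fubini--Study form. The sections of $\Sym^{[\ell b]}\cE\otimes H^b$ define a singular metric on $\cO(1)$ over $\PP(\cE|_{X^\circ})$. It has curvature $\ge-\omega/\ell$ and is smooth on general fibers. The direct image of the relative canonical bundle twisted by $\cO(\rho+1)$ is $\cF^\vee$. By the positivity of direct images \cite[Theorem 21.1]{HPS18}, we obtain a singular metric $h_\ell$ on $\cF|_{X^\circ}$ such that $\log|u|^2_{h_\ell}$ is $\frac{\rho+1}{\ell}\omega$-psh for every local section $u$.

Choose generators $u_i$ of $\cF\otimes H^e$ for some $e$. The functions $\log\sum|u_i|^2_{h_\ell}$ are $C\omega$-psh with $C$ independent of $\ell$, and they extend to $X$. Rescale $h_\ell$ so that their supremum is zero. By compactness, a subsequence converges in $L^1(\tX)$. The coefficients of $h_\ell$ are linear combinations of locally uniformly bounded quasi-psh functions. After passing to a further subsequence, they converge in $L^1_{\rm loc}$ to those of a non-zero semi-positive Hermitian form $h$. We define $h$ at every point as the limit of its averages over small balls. Then $\log|u|_h$ is psh or identically $-\infty$ for every local section $u$.

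Let $C\subseteq X^\circ$ be a general complete intersection curve of large degree with $h|_C\ne0$. Then $\cF|_C$ is stable of degree zero (\cite{MR84}, \cite[Theorem 5.2]{Lan04}), hence irreducible and unitary flat. For local flat unitary frames $(e_i)$, the function $\sum|e_i|_h^2$ is globally defined and subharmonic, hence constant. So each $|e_i|^2_h$ is harmonic. Its logarithm is subharmonic, so it is constant. Thus $h|_C$ is parallel, and it is positive definite by irreducibility.

It follows that the local psh functions $\log\det h$ are not identically $-\infty$. So $h$ is a negatively curved singular metric. The curvature current of $\det h$ has mass zero on almost every such $C$, so it vanishes. A negatively curved singular metric with flat determinant is smooth and flat; this local statement follows from \cite[Theorem 1.6]{Rau15}, as in \cite[proof of Theorem 5.2]{CaP17}. Therefore $\cF$ is Hermitian flat on $X^\circ$, and so are $\det\cE$ and $\cE$.
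\end{proof}

An extension of flat bundles on $X^\circ$ need not come from $\tX$. We show that it does if it is pseudo-effective.

\begin{lem}\label{lem-extension}
Let $L$ be a numerically trivial line bundle on $\tX$, and let $G$ be an iterated extension of such line bundles. Let $\cE$ be a pseudo-effective reflexive sheaf on $X$ with an exact sequence $0\to L\to\cE\to G\to0$ on $X^\circ$. Then the extension class is the restriction of a class in $H^1(\tX,G^\vee\otimes L)$.
\end{lem}

\begin{proof}
Put $g=\rk G\geq 1$ and $\rho=g+1$. Fix $\ell>c(2\rho)^g$, with $c$ as in \eqref{eq-mult}. Choose $m=\ell b$ such that $W=H^0(X,\Sym^{[m]}\cE\otimes H^b)$ generates generically.

\smallskip
\emph{Step 1: a model on $\tX$.}
For $k\gg0$, the given sequence extends to a sequence
\[
0\to L(kE)\to\widetilde\cE\to G\to0
\]
on $\tX$. By Lemma \ref{lem-sections}, the image of $W$ in $\Sym^mG\otimes\pi^*H^b$ has no poles. In a local splitting, all other components of an element of $W$ have positive degree in $L$. After increasing $k$, we may thus assume that $W\subseteq H^0(\tX,\Sym^m\widetilde\cE\otimes\pi^*H^b)$. Let $f\colon Z=\PP(\widetilde\cE)\to\tX$ be the projection, $\zeta$ the tautological divisor, and $Z_0=\PP(G)\subseteq Z$.

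\smallskip
\emph{Step 2: at each $z\in Z_0$, some element of $W|_{Z_0}$ has multiplicity less than $m/\rho$.}
Take affine fiber coordinates $w=(w_1,\dots,w_{g-1})$ centered at $z$, and write the sections as $\sum_{|I|\le m}s_Iw^I$. If the assertion fails, every coefficient $s_I$ with $|I|\le m/2\rho$ vanishes at $f(z)$ to order at least $m/2\rho$. There are at least $R/(2\rho)^{g-1}$ such indices, where $R=\rk\Sym^mG$. So a non-zero wedge product of $R$ sections vanishes to order at least $mR/(2\rho)^g$. Its divisor is numerically equivalent to $bR\,\pi^*H$. This contradicts \eqref{eq-mult} and the choice of $\ell$.

Put $B=(\rho/m)\dv(s)$ for a general $s\in W$. By Step 2 and \cite[Propositions 9.2.26, 9.5.13]{Laz04}, the pair $(Z_0,B|_{Z_0})$ is klt.

\smallskip
\emph{Step 3: lifting sections.}
Put $N=\zeta+f^*(K_{\tX}-L)$. Then $N-(K_Z+Z_0)\equiv\rho\zeta$. Since $\pi^*H$ is big, there is an effective divisor $B_1$ on $\tX$ such that $\zeta-f^*B_1$ is ample over $X$. For a small rational $t>0$, put $B'=(1-t)B+t\rho f^*B_1$. Then $(Z_0,B'|_{Z_0})$ is klt, and $N-(K_Z+Z_0+B')$ is ample over $X$. The adjoint ideal sequence and relative Nadel vanishing \cite[Section 9.5.A]{Laz04} show that $(\pi f)_*\cO_Z(N)\to(\pi f)_*\cO_{Z_0}(N)$ is surjective. Writing $\mathcal K=K_{\tX}\otimes G\otimes L^{-1}$, we obtain an exact sequence
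\[
0\to\pi_*K_{\tX}(kE)\to\pi_*(K_{\tX}\otimes\widetilde\cE\otimes L^{-1})\to\pi_*\mathcal K\to0.
\]

\smallskip
\emph{Step 4: duality.}
The first term is contained in $\omega_X$, which is the lowest cohomology sheaf of $\omega_X^\bullet[-n]$. The sequence therefore gives a morphism $\pi_*\mathcal K\to\omega_X^\bullet[1-n]$. Relative Kawamata--Viehweg vanishing gives $\pi_*\mathcal K=R\pi_*\mathcal K$. By Grothendieck duality, the morphism corresponds to an element of $\operatorname{Ext}^1_{\tX}(\mathcal K,K_{\tX})=H^1(\tX,G^\vee\otimes L)$. Duality commutes with restriction to $X^\circ$, where this element is the given class.
\end{proof}

\begin{prop}\label{prop-hom}
Assume that $\cT_X$ is generically nef, and let $\cE$ be a pseudo-effective reflexive sheaf of degree zero. After a finite quasi-\'etale cover, we have $q=\hq(X)$ and $\cE|_{X^\circ}\cong a^*V|_{X^\circ}$ for a homogeneous bundle $V$ on $A$.
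\end{prop}

\begin{proof}
We may assume $q=\hq(X)$; this persists on further covers. Take a stable quotient of $\cE$ of degree zero. It is unitary flat on $X^\circ$ by Lemma \ref{lem-stable}. After a cover, its monodromy factors through $\pi_1(\tX)$ by Lemma \ref{lem-monodromy}. After another cover, the monodromy group is abelian and torsion-free by Lemma \ref{lem-alb}.

Hence $\cE$ maps onto some $L\in a^*\Pic^0A$ on a big open set. The kernel has degree zero. It is pseudo-effective, being generically a quotient of $\wedge^2\cE\otimes L^{-1}$. By induction, after a cover, $\cE|_{X^\circ}$ has a filtration by subbundles $\cE_j$ with graded pieces in $a^*\Pic^0A$. The quotients $\cE/\cE_j$ are pseudo-effective. Applying Lemma \ref{lem-extension} and Lemma \ref{lem-alb} (2) to them in order of increasing rank, we see that each is the pullback of a homogeneous bundle.
\end{proof}

\section{Normal varieties with pseudo-effective tangent sheaf}\label{sec-psef}

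\subsection{Logarithmic forms}

In the next two lemmas, $V$ is a homogeneous bundle on $A$.

\begin{lem}\label{lem-log}
Every flat holomorphic connection $\nabla'$ on $a^*V|_{X^\circ}$ is a logarithmic connection on $a^*V$ with poles along $E$.
\end{lem}

\begin{proof}
A meromorphic form is logarithmic along a divisor if its pullback under a ramified cover is. By Lemma \ref{lem-monodromy}, we may thus assume that the local monodromies are unipotent. Let $V'$ be Deligne's canonical extension \cite{Del70}. Its residues are nilpotent, so its complex Chern classes vanish \cite[Appendix B]{EV86}. The sheaves $\pi_*V'$ and $\pi_*a^*V$ have the same reflexive hull, so the identification of $V'$ with $a^*V$ on $X^\circ$ is algebraic.

A filtration of $a^*V$ with numerically trivial line bundle quotients $L_j$ induces a saturated filtration of $V'$. Its quotients are $L_j(D_j)\otimes\mathcal I_{Z_j}$, where $D_j$ is supported on $E$ and $Z_j$ has codimension at least two. Numerically,
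\[
0=\operatorname{ch}_2(V')=\sum_j\big(\tfrac12D_j^2-[Z_j]\big),
\]
where $[Z_j]$ is the codimension two cycle of $Z_j$. If some $D_j$ is non-zero, intersect with a test surface for the union of their supports. By \eqref{eq-neg} the right-hand side is negative, a contradiction.

So all $D_j$ vanish, and $V'$ is semistable for every polarization of $\tX$. A semistable bundle with vanishing Chern classes is numerically flat \cite[Theorem 2]{Sim92}. Lemma \ref{lem-sections}, applied to the identification and to its inverse, gives $V'=a^*V$.
\end{proof}

The following is a twisted form of Deligne's theorem that logarithmic forms are closed.

\begin{lem}\label{lem-closed}
Let $\theta\in H^0(\tX,\Omega^1_{\tX}(\log E)\otimes a^*V)$. Then $d_\nabla\theta=0$. If $V$ has rank one, then $\theta$ has no poles.
\end{lem}

\begin{proof}
Choose a line subbundle $L\subseteq V$ spanned by a vector of some $V_\chi$ killed by all $N_j$. By induction on the rank, $\sigma=d_\nabla\theta$ is a holomorphic logarithmic $2$-form with values in $a^*L$. Since $\nabla^{1,0}=\partial$, we have $\sigma=\partial\eta$, where $\eta$ is the $L$-component of $\theta$. It is a smooth section of $\Omega^1_{\tX}(\log E)\otimes a^*L$.

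The residue of $\sigma$ along $E_i$ is $\pm\partial(\Res_{E_i}\eta)$. It is thus a $\partial$-exact holomorphic form on the compact K\"ahler manifold $E_i$ with unitary flat coefficients, so it vanishes. Hence $\sigma$ is holomorphic on $\tX$. The equality $\sigma=\partial\eta$ holds for currents, so $\sigma=0$ for the same reason.

Now let $V=L$. The residues $f_i$ of $\theta$ are flat sections on the $E_i$. The current $\sum f_i[E_i]$ is closed, and it is a constant multiple of $\bar\partial\theta$. By the $\partial\bar\partial$-lemma, it equals $\partial\bar\partial u$ for an integrable section $u$ of $a^*L$. On $X^\circ$, the section $u$ is pluriharmonic, so $|u|^2$ is psh and hence constant. Therefore $u$ is flat, and all $f_i$ vanish.
\end{proof}

\subsection{The torus bundle}

Assume that $\cT_X$ is generically nef, and put
\[
M=\ker(\Pic A\to\Pic X_{\reg}).
\]
For $L\in M$, we have $a^*L\cong\cO(D_L)$ for a divisor $D_L$ supported on $E$, which is unique by \eqref{eq-neg}. Since $a$ is a fibration, $L\mapsto D_L$ is injective. We identify $M$ with the group of divisors supported on $E$ that are linearly equivalent to a pullback from $A$. It is free of finite rank $r$.

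Let $L_1,\dots,L_r$ be a basis, with divisors $D_1,\dots,D_r$. Let $p\colon P\to A$ be the product of the associated $\C^*$-bundles. The trivializations of the $a^*L_k$ on $X_{\reg}$ define a morphism $\psi\colon X_{\reg}\to P$ over $A$. Rational sections of the $L_k$, with divisors $G_k$, give fiber coordinates $w_k$ on $P$. On $\tX$ we have
\begin{equation}\label{eq-w}
\dv(w_k)=D_k-a^*G_k.
\end{equation}
Finally, $\cT_P=p^*\At$, where the Atiyah bundle $\At$ is an extension of $\cT_A$ by $\cO_A^{\oplus r}$, hence homogeneous.

\begin{thm}\label{thm-key}
Assume that $\cT_X$ is generically nef and that its flat part $\cQ$ is pseudo-effective. On some finite quasi-\'etale cover of $X$, and on every further one, we have $q=\hq(X)$ and the following hold.
\begin{enumerate}
\item On a big open set, $d\psi\colon\cT_X\to a^*\At$ is surjective with kernel $\cS$.
\item The general fibers of $\psi$ and of $a$ are irreducible and rationally connected.
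\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop-hom}, we may assume that $q=\hq(X)$ and that there is an exact sequence of bundles
\[
0\to\cS\to\cT_X\xrightarrow{\ \theta\ }a^*V\to0\quad\text{on }X^\circ,
\]
with $V$ homogeneous. These conditions persist on further covers. We view $\theta$ as a $1$-form with values in $a^*V$.

\smallskip
\emph{Step 1: $\theta$ is logarithmic and $d_\nabla\theta=0$.}
Since $\mu^{\min}(\cS\otimes\cT_X)>0$, the map $d_\nabla\theta\colon\wedge^2\cT_X\to a^*V$ factors through $\wedge^2a^*V$. By Lemma \ref{lem-sections}, the resulting map comes from an alternating map $[\,\cdot\,,\cdot\,]\colon\wedge^2V\to V$ on $A$, which is parallel. We normalize it so that
\begin{equation}\label{eq-mc}
d_\nabla\theta+\tfrac12[\theta,\theta]=0.
\end{equation}
Differentiating \eqref{eq-mc} and using the surjectivity of $\theta$ gives the Jacobi identity. Hence $\nabla+\ad\theta$ is a flat connection on $a^*V|_{X^\circ}$. By Lemmas \ref{lem-log} and \ref{lem-closed}, the form $\ad\theta$ is logarithmic and $d_\nabla(\ad\theta)=0$. Thus $\ad[\theta,\theta]=0$.

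Now consider the connection
\[
(v,f)\longmapsto\big(\nabla v+\tfrac12[\theta,v]+f\theta,\ df\big)
\]
on $(a^*V\oplus\cO)|_{X^\circ}$. Its curvature has the entries $\frac12\ad(d_\nabla\theta)+\frac18\ad[\theta,\theta]$ and $d_\nabla\theta+\frac12[\theta,\theta]$, and both vanish. So $\theta$ is logarithmic by Lemma \ref{lem-log}, and $d_\nabla\theta=0$ by Lemma \ref{lem-closed}.

\smallskip
\emph{Step 2: $\rk V\le q+r$.}
Write $V^\vee$ in the normal form of Subsection \ref{subsec-hom}. If a character $\chi\ne1$ occurs, then $L_\chi\subseteq V^\vee$, and $\theta$ gives a non-zero logarithmic form with values in $a^*L_\chi^{-1}$. It has no poles by Lemma \ref{lem-closed}, which contradicts Lemma \ref{lem-alb} (2).

So only $\chi=1$ occurs. Pairing $\theta$ with constant vectors gives a vector space $U$ of smooth sections of $\Omega^1_{\tX}(\log E)$, of dimension $\rk V$. Its non-zero elements vanish nowhere on $X^\circ$. By Step 1,
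\begin{equation}\label{eq-d}
d\eta=\sum_jd\bar z_j\wedge N_j\eta\quad\text{on $X^\circ$, for }\eta\in U,
\end{equation}
where the $N_j$ are commuting nilpotent endomorphisms of $U$. Put $U_0=0$ and
\[
U_{k+1}=\{\eta\in U\mid N_j\eta\in U_k\text{ for all }j\}.
\]
We have $U_1=a^*H^0(A,\Omega^1_A)$. Indeed, the elements of $U_1$ are holomorphic on $X^\circ$ and have no poles by Lemma \ref{lem-closed}. Conversely, a holomorphic $1$-form kills $\cS$ for slope reasons, so it comes from a global section of $V^\vee$.

In particular, $a|_{X^\circ}$ is smooth. For a prime divisor $B\subseteq A$, the divisor $a^*B$ is nef and non-zero, so it is not supported on $E$. Thus
\begin{equation}\label{eq-hit}
\text{$a^*B|_{X^\circ}$ is non-zero and reduced, and its components dominate $B$.}
\end{equation}
It follows that
\begin{equation}\label{eq-hor}
\text{every non-zero $D\in M\otimes\C$ has a component dominating $A$.}
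\end{equation}
It suffices to check this for $D\in M$. If no component of $D$ dominates $A$, then $D$ is the pullback of a divisor on $A$, since $a$ has connected fibers. That divisor is zero by \eqref{eq-hit}.

Let $f_i(\eta)\in C^\infty(E_i)$ be the residue of $\eta\in U$. By \eqref{eq-d},
\[
df_i(\eta)=\sum_jf_i(N_j\eta)\,d\bar z_j|_{E_i}.
\]
An exact antiholomorphic form on $E_i$ vanishes. By induction along the $U_k$, all $f_i(\eta)$ are therefore constant, and both sides are zero. Put $\Res\eta=\sum f_i(\eta)E_i$. The $d\bar z_j|_{E_i}$ are linearly independent if $E_i$ dominates $A$, so
\begin{equation}\label{eq-vert}
\text{no component of $\Res(N_j\eta)$ dominates $A$.}
\end{equation}

For $\eta\in U_2$, equation \eqref{eq-d} reads $d\eta=a^*\beta$ for a constant $(1,1)$-form $\beta$, and $\beta=0$ only if $\eta\in U_1$. By the residue formula, the class of $\Res\eta$ is a fixed non-zero multiple of $a^*[\beta]$. The combinations of the $E_i$ whose class lies in $a^*H^2(A,\C)$ form a vector space defined over $\Q$. It equals $M\otimes\C$, because $a^*$ is an injective morphism of Hodge structures and $\Pic^0\tX=a^*\Pic^0A$. We obtain an injection
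\[
\Res\colon U_2/U_1\hookrightarrow M\otimes\C.
\]
If $\eta\in U_3$, then $\Res(N_j\eta)=0$ by \eqref{eq-hor} and \eqref{eq-vert}, so $N_j\eta\in U_1$. Hence $U_3=U_2$, and so $U=U_2$. This gives $\rk V\le q+r$.

\smallskip
\emph{Step 3: proof of {\rm(1)}.}
The map $d\psi$ kills $\cS$ for slope reasons. By Lemma \ref{lem-sections}, it comes from a morphism $V\to\At$ on $A$. Suppose that a covector of $\At$ at a general point $t\in A$ annihilates the image. It corresponds to a form $\sum c_k\,d\log w_k+a^*\tau$ that vanishes along $a^{-1}(t)$. Its residues on this fiber show that $\sum c_kD_k$ has no component dominating $A$. By \eqref{eq-hor}, all $c_k$ vanish, and then $\tau=0$.

Thus $V\to\At$ is generically surjective. By Step 2 the ranks agree. Both determinants are numerically trivial, so the morphism is an isomorphism.

\smallskip
\emph{Step 4: proof of {\rm(2)}.}
We show that $\C(P)$ is algebraically closed in $\C(X)$. This is clear if $q=0$, since then $r=0$. Otherwise let $\Theta$ be an effective ample divisor on $A$ containing the supports of the $G_k$, and put $A_0=A\setminus\Theta$. Let $R$ be the ring of regular functions on $X^\circ\cap a^{-1}(A_0)$ that are killed by $\cS$. It contains every element of $\C(X)$ that is integral over the affine ring $\cO(p^{-1}(A_0))$. So it suffices to prove $R\subseteq\C(P)$.

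The commuting derivations $w_k\,\partial/\partial w_k$ act on $R$ by (1). They do not increase the pole order along $a^*\Theta$. Functions with bounded pole order form a finite-dimensional space, because $X^\circ$ is big. Hence $R$ is spanned by joint generalized eigenvectors.

Let $f$ be one, with eigenvalue $\lambda\in\C^r$. Locally $f=w^\lambda\sum_Ig_I\,(\log w)^I$, where the $g_I$ are functions on $A$. Since $f$ is algebraic over $\C(P)$, no logarithms occur and $\lambda\in\Q^r$. So for a divisible integer $e$, the rational function $f^ew^{-e\lambda}$ is constant along the fibers of $a$, and lies in $\C(A)$. By \eqref{eq-w},
\[
\dv(f)=\sum\lambda_kD_k+a^*G
\]
for a $\Q$-divisor $G$ on $A$. By \eqref{eq-hit}, $G$ is integral. Hence $\sum\lambda_kD_k\in M$, that is, $\lambda\in\Z^r$. Thus $f\in w^\lambda\C(A)\subseteq\C(P)$.

The general fibers of $\psi|_{X^\circ}$ are therefore irreducible, and they are leaves of $\cS$. A foliation with positive minimal slope for a movable class has rationally connected general leaves (\cite{BM16}, \cite[Theorem 1.1]{CP19}); we apply this on $\tX$ with the class $\pi^*H^{n-1}$. A general fiber of $a$ dominates $(\C^*)^r$ with rationally connected general fibers, so it is rationally connected by \cite{GHS03}.
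\end{proof}

\subsection{The graph}

Let $Y$ be either $A$ or the natural $(\PP^1)^r$-bundle over $A$ that compactifies $P$, and let $\partial Y$ be the boundary. Then $\Omega^1_Y(\log\partial Y)$ is numerically flat, and $X_{\reg}$ maps to $Y\setminus\partial Y$. Let $\Gamma_Y$ be the normalized graph of $X\dashrightarrow Y$.

\begin{lem}\label{lem-graph}
Every section $s$ of $\Sym^{[m]}\cT_X\otimes H^b$ extends to a section of $\Sym^{[m]}\cT_{\Gamma_Y}\otimes H^b$. In particular, $\cT_{\Gamma_Y}$ is pseudo-effective if $\cT_X$ is.
\end{lem}

\begin{proof}
Choose $\tX$ dominating $\Gamma_Y$, and run a $(K_{\tX}+E)$-MMP over $\Gamma_Y$ with scaling of an ample divisor. By \cite[Theorem 2.3]{Fuj11}, after finitely many steps we reach a $\Q$-factorial dlt pair $(X',E')$ such that $K_{X'}+E'$ is a limit of divisors that are movable over $\Gamma_Y$. Let $D$ be the polar divisor of $s$ as a section of $\Sym^{[m]}\cT_{X'}(-\log E')\otimes H^b$, with the components omitted whose image in $\Gamma_Y$ has codimension at least three. It suffices to show that $D=0$.

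Otherwise, form a test surface $\Sigma\subseteq X'$ for $D$, using pullbacks of very ample divisors of $\Gamma_Y$ in place of very ample divisors. It is a normal surface that misses the omitted components, and $D|_\Sigma$ is non-zero and contracted in $X$. So there are a component $E'_i$ of $D$ and a curve $C\subseteq\Sigma\cap E'_i$ with $D\cdot C<0$.

Outside codimension three, and hence along $C$, the pair $(X',E')$ is locally a quasi-\'etale quotient of a simple normal crossing pair \cite[Section 9]{GKKP11}. Thus $\Omega^{[1]}_{X'}(\log E')$ is an orbifold bundle along $C$, and it defines a vector bundle $\cW$ on a finite cover of $C$. The residue along $E_i'$ gives an exact sequence $0\to\cW'\to\cW\to\cO\to0$, where $\cW'$ is the logarithmic cotangent bundle of the orbifold $E'_i$. We claim that $\cW$ is nef.

Suppose first that $E_i'$ maps onto a divisor of $\Gamma_Y$. Then it is generically finite over its image in $X\times Y$. So $\cW'$ is generically contained in the subsheaf of $\cW$ generated by $\Omega^1_Y(\log\partial Y)$ and by the differentials of functions on $X$ near the image point of $C$. This subsheaf is nef. Hence a quotient of $\cW$ with negative maximal slope factors through $\cO$, and is zero.

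Suppose next that the image of $E_i'$ in $\Gamma_Y$ has codimension two. Then $C$ is a component of a general fiber of $E'_i$ over this image. So $\cW'$ has a trivial subbundle of rank $n-2$. The degree of the quotient is a positive multiple of $(K_{X'}+E')\cdot C$, which is non-negative because such curves cover a divisor. This proves the claim.

Now $s$ induces a non-zero section of $\Sym^m\cW^\vee\otimes\cO(D)$ on the cover of $C$. This contradicts $D\cdot C<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-psef}]
The flat part is generically a quotient of $\cT_X$, so Theorem \ref{thm-key} applies. We replace $X$ by the resulting cover.

(1). Let $d=\dim P$. The bundle $\det\At$ is trivial, so $\wedge^dd\psi$ is a non-zero morphism $\wedge^{[d]}\cT_X\to\cO_X$. A non-zero morphism from a pseudo-effective sheaf to $\cO_X$ is surjective wherever $X$ is smooth and the sheaf is locally free \cite[Lemma 2.9]{IMZ23}. Hence $\psi$ is smooth on $X_{\reg}$. Contraction with this $d$-form gives a generically surjective map $\wedge^{[d+1]}\cT_X\to\cS$. So $\cS$ is pseudo-effective. Its minimal slope is positive, so it is generically ample.

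(2), (3). By Lemma \ref{lem-graph}, $\cT_{\Gamma_Y}$ is pseudo-effective for both choices of $Y$. A very general fiber $F$ of $\Gamma_Y\to Y$ is normal, and $\Gamma_Y$ is smooth along a big open subset of $F$. There $\wedge^{\dim Y+1}\cT_{\Gamma_Y}|_F$ maps onto $\cT_F$, so $\cT_F$ is pseudo-effective. In view of Theorem \ref{thm-key} (2), only the equidimensionality of $\Gamma=\Gamma_A$ over $A$ remains.

Embed $\Gamma$ in $\PP^N\times A$. Take a resolution $g\colon\widetilde\Gamma\to\Gamma$ on which the Gauss map is a morphism. The tangent bundle of $\Gamma_{\reg}$ then extends to a rank $n$ subbundle $\mathcal N\subseteq g^*\cT_{\PP^N\times A}$. Let $H'$ be ample on $\Gamma$. By normality, a section $s$ of $\Sym^{[m]}\cT_\Gamma\otimes H'^b$ is a regular section of $\Sym^m\cT_{\PP^N\times A}|_\Gamma\otimes H'^b$. So it lifts to a section of $\Sym^m\mathcal N\otimes g^*H'^b$.

Suppose that a non-zero $\tau\in H^0(A,\Omega_A^1)$ vanishes on a fiber $\mathcal N_x$. Then the sections $s(\tau^m)$ of $g^*H'^b$ vanish at $x$ to order at least $m$. They can be chosen non-zero with $m/b$ arbitrarily large, which contradicts \eqref{eq-mult} for $\widetilde\Gamma$. Hence $\mathcal N$ maps onto the pullback of $\cT_A$.

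Let $F$ be a component of any fiber of $\Gamma\to A$. Let $x$ be a general point of a subvariety of $\widetilde\Gamma$ that maps onto $F$. The differential of $g$ factors through $\mathcal N$, so $T_{g(x)}F\subseteq\mathcal N_x$. This space lies in the kernel of $\mathcal N_x\to\C^q$. Thus $\dim F\le n-q$.

(4). The formula is the definition of $r$. If $\alpha$ is a morphism and $L\in M$, then $\alpha^*L$ is trivial on $X$ by normality, so $L$ is trivial.
\end{proof}

\section{Normal varieties with positively curved or almost nef tangent sheaf}\label{sec-other}

\begin{proof}[Proof of Theorem \ref{thm-curved}]
Replace $X$ by the cover of Theorem \ref{thm-psef}. Its tangent sheaf is still positively curved. As in \cite{HIM22}, we first split off the flat part.

Equip $\Omega^1_{X_{\reg}}$ with the dual metric. For $\tau\in H^0(A,\Omega^1_A)$, the function $|\alpha^*\tau|^2$ is psh on $X_{\reg}$, hence constant. So these forms have a basis $\tau_1,\dots,\tau_q$ that is pointwise orthonormal. Let $u$ be a local holomorphic $1$-form and $\varphi$ a local holomorphic function. For $\varepsilon>0$, the function
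\[
\varepsilon^{-1}\big(|\tau_j+\varepsilon\varphi u|^2-1\big)=2\operatorname{Re}\big(\varphi\langle u,\tau_j\rangle\big)+\varepsilon|\varphi u|^2
\]
is psh. Let $\varepsilon\to0$, and multiply $\varphi$ by constants. We find that $\varphi\langle u,\tau_j\rangle$ is pluriharmonic as a distribution for every $\varphi$. Taking for $\varphi$ the constant $1$ and the coordinate functions shows that $\langle u,\tau_j\rangle$ is holomorphic. Thus $v_j=\langle\,\cdot\,,\tau_j\rangle$ is a global vector field on $X$, and $\tau_i(v_j)=\delta_{ij}$.

Hence $G=\operatorname{Aut}^0(X)$ acts transitively on $A$. Let $A(G)$ be the largest abelian variety quotient of $G$. By Brion's form of the Nishi--Matsumura theorem \cite[Theorem 2]{Bri10}, a normal projective variety with a faithful $G$-action has an equivariant morphism to a quotient $B$ of $A(G)$ by a finite subgroup. On $\tX$, this morphism factors through $A$. The map $A(G)\to A$ is surjective and $A(G)\to B$ is an isogeny, so $A\to B$ is finite. Therefore $a$ contracts the connected fibers of $\pi$, and $\alpha$ is a morphism.

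By Rosenlicht's decomposition, the center of $G$ maps onto $A(G)$. So the universal covering $\C^q\to A=\C^q/\Lambda$ lifts to a homomorphism $\C^q\to G$. With $F=\alpha^{-1}(0)$, the action gives $X\cong(\C^q\times F)/\Lambda$, where $\Lambda$ acts on $F$ through $G$. Thus $\alpha$ is locally constant and $F$ is normal. It is rationally connected by Theorem \ref{thm-psef}. Finally, $\cT_{X/A}$ is a direct summand of $\cT_X$, hence positively curved. Its metric restricts to almost every fiber, and all fibers are isomorphic to $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-anef}]
We use repeatedly that a non-zero morphism from an almost nef sheaf to the structure sheaf is surjective \cite[Lemma 2.6 (6)]{IMZ23}.

\smallskip
\emph{Step 1: the flat part is pseudo-effective.}
Choose $\pi$ so that $G=\pi^*(\cT_X/\cS)/\text{torsion}$ is locally free. It is almost nef and $\pi$-generated. So $\det G$ is $\pi$-nef, and it is pseudo-effective by \cite{BDPP13}. Since $\det G\cdot\pi^*H^{n-1}=0$, a closed positive current in its class is supported on $E$. Thus $\det G$ is numerically equivalent to an effective $\R$-divisor supported on $E$, which is zero by \eqref{eq-neg}. An almost nef bundle with $c_1=0$ on a projective manifold is numerically flat \cite[Theorem 1.8]{HP19}. Hence $G$ is numerically flat, and $\cQ$ is pseudo-effective.

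\smallskip
\emph{Step 2: $r=0$.}
Take a Galois quasi-\'etale cover $\nu\colon X'\to X$ as in Theorem \ref{thm-key}. The sheaf $\cT_{X'}$ is almost nef. In this step, $\pi$, $a$, and $G$ refer to $X'$. Step 1 and Lemma \ref{lem-sections} give $G=a^*\At$, so $a^*\At$ is $\pi$-generated.

Let $C$ be the normalization of a $\pi$-contracted curve. On $C$, the bundle $a^*\At$ is globally generated of degree zero, hence trivial. So the sequence $0\to\cO^{\oplus r}\to\At\to\cT_A\to0$ splits on $C$. Its class is $(c_1(L_k))_k\in H^1(A,\Omega^1_A)^{\oplus r}$. Mapping to $H^1(C,\Omega^1_C)$ gives $D_k\cdot C=a^*L_k\cdot C=0$. By \eqref{eq-neg}, all $D_k$ vanish, so $r=0$.

\smallskip
\emph{Step 3: the \'etale cover.}
Let $\Phi$ be the Galois group of $\nu$, and let $U$ be the space of holomorphic $1$-forms on a resolution of $X'$. Every non-zero $\tau\in U$ defines a non-zero, hence surjective, morphism $\nu^*\cT_X\to\cO_{X'}$. Suppose that $g\in\Phi$ fixes $x\in X'$. Vector fields lifted from $X$ are $g$-invariant, so the morphism defined by $g^*\tau-\tau$ is not surjective at $x$. Thus $g^*\tau=\tau$.

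The kernel $\Phi_0$ of the action on $U$ therefore contains all stabilizers, and $\hX=X'/\Phi_0$ is \'etale over $X$. All forms in $U$ descend to $\hX$. So the Albanese varieties of $X'$ and $\hX$ are isogenous, of dimension $q=\hq(X)$. A general Albanese fiber of $\hX$ is dominated by one of $X'$, so it is rationally connected.

Each non-zero $\tau\in U$ is surjective on $\cT_{\hX}$, so $d\alpha$ is surjective. By Step 2, its kernel is the subsheaf $\cS$ of $\cT_{\hX}$. This kernel is generically a quotient of $\wedge^{[q+1]}\cT_{\hX}$. Hence it is almost nef and generically ample, which proves (1).

\smallskip
\emph{Step 4: the graph.}
For a local vector field $v$ on $\hX$, the vector field $(v,d\alpha(v))$ on $\hX\times A$ is tangent to the graph of $\alpha$. Its flow lifts to the normalization $\Gamma$. This gives a generically surjective map from the pullback of $\cT_{\hX}$ to $\cT_\Gamma$, so $\cT_\Gamma$ is almost nef. By (1), the coordinate vector fields of $A$ lift to $\Gamma$ near each point. Composing their flows gives the product structure in (2).

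By (2), the fibers are normal. They are connected, hence irreducible. Local vector fields lift to a functorial resolution of $\Gamma$ \cite[Corollary 4.7]{GKK10}, which is therefore smooth over $A$. Rational connectedness is invariant under smooth deformation \cite{KMM92}, so all fibers are rationally connected. For a fiber $F$, the product structure gives a surjection $\wedge^{q+1}\cT_\Gamma|_F\to\cT_F$. Hence $\cT_F$ is almost nef for very general $F$.
\end{proof}

\section{Applications and examples}\label{sec-ex}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor-rc}]
Theorem \ref{thm-key} applies in both cases. The flat part has rank $\hq(X)+r$, and $r=0$ if $\hq(X)=0$. Condition (a) says that the flat part is zero, so it is equivalent to (b). Every quasi-\'etale cover is dominated by one whose MRC quotient has dimension $\hq(X)$. So (b) and (c) are equivalent.
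\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-anef}]
(1). The manifold $\tX$ is rationally connected, hence simply connected, and so is $X$. Thus $\hX=X$ in Theorem \ref{thm-anef}, and $\hq(X)=\dim A=0$.

(2). Here $\cS=0$, so $\dim A=n$, and $\Gamma\to A$ is an isomorphism by Theorem \ref{thm-anef}. A big line bundle on $A$ is ample, so the birational morphism $A\to\hX$ is an isomorphism too.
\end{proof}

\subsection{Sharpness of the structure theorems}

The varieties in the first example are classical. Similar torus bundles occur in the construction of nilpotent K\"ahler groups \cite{Cam95}; see \cite{BFPT24} for related log canonical phenomena.

\begin{ex}\label{ex-join}
Let $r\ge1$, and let $f_0,\dots,f_r$ be equations of smooth plane cubics $B_i$ in disjoint sets of variables. Consider the join
\[
X=\{f_0=\dots=f_r=0\}\subseteq\PP^{3r+2}.
\]
It is singular exactly where one set of variables vanishes, which happens in codimension two. So $X$ is normal, and $X_{\reg}$ is a principal $(\C^*)^r$-bundle $P$ over $A=\prod B_i$. The sheaf $\cT_X$ agrees on $X_{\reg}$ with the nef bundle $a^*\At$. Hence it is pseudo-effective and equal to its flat part, of rank $2r+1$.

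A finite \'etale cover of $P$ is fibered in algebraic tori over an abelian variety isogenous to $A$. So $\hq(X)=r+1$, and the torus in Theorem \ref{thm-psef} has rank $r$. In particular, the Albanese map is not a morphism on any quasi-\'etale cover.
\end{ex}

\begin{ex}\label{ex-anef}
We construct a normal projective fourfold with almost nef tangent sheaf whose Albanese map is not a morphism.

Let $B$ be an elliptic curve, and let $Z\cong B$ be a cubic in a plane $\Pi\subseteq\PP^3$. In the surface $\Sigma=B\times Z\subseteq B\times\PP^3$, with coordinates $(b,z)$, take the curves $\Delta=\{b=z\}$ and $\Delta'=\{b=-2z\}$. Blow up $\Delta$, and then the copy of $\Delta'$ in the strict transform of $\Sigma$. Call the result $X_1$, and let $\Sigma_1\cong\Sigma$ be the strict transform. Both centers are \'etale over $B$, so $X_1\to B$ is smooth. The group $\C^3$ of translations of $\PP^3\setminus\Pi$ fixes $\Pi$ pointwise, so it acts on $X_1$.

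Let $U\subseteq\PP^3$ be a small polydisc with coordinates $(z,y_1,y_2)$ such that $Z\cap U=\{y=0\}$. Extend $\Delta_1=\Delta$ and $\Delta_2=\Delta+\Delta'$ to divisors $\{\delta_i=0\}$ on $B\times U$ that are independent of $y$. Then $X_1$ is the blow-up of $I_1I_2$, where $I_i=(\delta_i,y_1,y_2)$. The cube of the line bundle $H_i=I_i\cO_{X_1}\otimes\cO(\Delta_i)$ is generated by $\delta_i^3$ and the $y_j^3\vartheta$, for $\vartheta\in H^0(B\times U,\cO(3\Delta_i))$.

Since $2[z]+[-2z]\sim3[0]$ on $B$, the bundle $H_1\otimes H_2$ is the restriction of the global line bundle $I_1I_2\cO_{X_1}\otimes\cO_B(3[0])$. This line bundle is thus semiample over $\PP^3$, and it defines a contraction $X_1\to X$ onto a normal projective variety. A contracted curve lies over a point of $Z$ and dominates $B$. The ratios $\vartheta/\vartheta'$ are not all constant on it, so the sections $y_j^3\vartheta$ vanish on it. Hence the contracted curves are exactly the curves $B\times\{z\}\subseteq\Sigma_1$. In particular, $X\dashrightarrow B$ is not a morphism, even after a finite cover of $X$.

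Near $\Sigma_1$ and over $U$, the manifold $X_1$ is an open subset of the total space of $\cO(-\Delta_2)^{\oplus2}$ on $B\times(Z\cap U)$. Since $[z]+[-2z]\sim2[-z/2]$, this bundle becomes independent of $z$ in the coordinates $(b+z/2,z)$. So there is a vector field $v$ near $B\times\{z\}$ with $db(v)=-1/2$, and it descends to $X$. Together with the smoothness of $X_1\to B$, this shows that $db\colon\cT_X\to\cO_X$ is surjective. Its kernel is generically generated by the vector fields of $\C^3$. Therefore $\cT_X$ is almost nef.
\end{ex}

The results of \cite{MZ26b} hold for K\"ahler varieties, whereas our proofs use projectivity throughout. We leave the following open.

\begin{prob}
Does Theorem \ref{thm-psef} hold for normal compact K\"ahler spaces, with $A$ a complex torus?
\end{prob}

\begin{thebibliography}{GKKP11}

\bibitem[BDPP13]{BDPP13} S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

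\bibitem[BFPT24]{BFPT24} F. Bernasconi, S. Filipazzi, Z. Patakfalvi, N. Tsakanikas, \emph{A strong counterexample to the log canonical Beauville--Bogomolov decomposition}, arXiv:2407.17260.

\bibitem[BM16]{BM16} F. Bogomolov, M. McQuillan, \emph{Rational curves on foliated varieties}, in Foliation theory in algebraic geometry, Springer, 2016.

\bibitem[Bri10]{Bri10} M. Brion, \emph{Some basic results on actions of nonaffine algebraic groups}, in Symmetry and spaces, Progr. Math. 278, 2010.

\bibitem[Cam95]{Cam95} F. Campana, \emph{Remarques sur les groupes de K\"ahler nilpotents}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995).

\bibitem[Cam04]{Cam04} F. Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier 54 (2004).

\bibitem[CaP17]{CaP17} J. Cao, M. P\u{a}un, \emph{Kodaira dimension of algebraic fiber spaces over abelian varieties}, Invent. Math. 207 (2017).

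\bibitem[CDM26]{CDM26} J. Cao, Y. Deng, S. Matsumura, \emph{A flatness criterion for pseudo-effective sheaves on compact K\"ahler spaces}, arXiv:2609.05154.

\bibitem[CP19]{CP19} F. Campana, M. P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).

\bibitem[Del70]{Del70} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, 1970.

\bibitem[DLB22]{DLB22} S. Druel, F. Lo Bianco, \emph{Numerical characterization of some toric fiber bundles}, Math. Z. 300 (2022).

\bibitem[DPS94]{DPS94} J.-P. Demailly, T. Peternell, M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994).

\bibitem[EV86]{EV86} H. Esnault, E. Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. 86 (1986).

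\bibitem[Fuj11]{Fuj11} O. Fujino, \emph{Semi-stable minimal model program for varieties with trivial canonical divisor}, Proc. Japan Acad. Ser. A 87 (2011).

\bibitem[GHS03]{GHS03} T. Graber, J. Harris, J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[GKK10]{GKK10} D. Greb, S. Kebekus, S. Kov\'acs, \emph{Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties}, Compos. Math. 146 (2010).

\bibitem[GKKP11]{GKKP11} D. Greb, S. Kebekus, S. Kov\'acs, T. Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114 (2011).

\bibitem[HIM22]{HIM22} G. Hosono, M. Iwai, S. Matsumura, \emph{On projective manifolds with pseudo-effective tangent bundle}, J. Inst. Math. Jussieu 21 (2022).

\bibitem[HP19]{HP19} A. H\"oring, T. Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. 216 (2019).

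\bibitem[HPS18]{HPS18} C. Hacon, M. Popa, C. Schnell, \emph{Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u{a}un}, Contemp. Math. 712 (2018).

\bibitem[IMZ23]{IMZ23} M. Iwai, S. Matsumura, G. Zhong, \emph{Positivity of tangent sheaves of projective varieties -- the structure of MRC fibrations}, arXiv:2309.09489.

\bibitem[Iwa22]{Iwa22} M. Iwai, \emph{Almost nef regular foliations and Fujita's decomposition of reflexive sheaves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 23 (2022).

\bibitem[Kas81]{Kas81} M. Kashiwara, \emph{Quasi-unipotent constructible sheaves}, J. Fac. Sci. Univ. Tokyo 28 (1981).

\bibitem[Kaw85]{Kaw85} Y. Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. 363 (1985).

\bibitem[KMM92]{KMM92} J. Koll\'ar, Y. Miyaoka, S. Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. 1 (1992).

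\bibitem[Lan04]{Lan04} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).

\bibitem[Lan26]{Lan26} A. Langer, \emph{Weak positivity and weak flatness of vector bundles}, arXiv:2609.32751.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Mat23]{Mat23} S. Matsumura, \emph{On the minimal model program for projective varieties with pseudo-effective tangent sheaf}, arXiv:2211.09109.

\bibitem[Mats59]{Mats59} Y. Matsushima, \emph{Fibr\'es holomorphes sur un tore complexe}, Nagoya Math. J. 14 (1959).

\bibitem[Mor59]{Mor59} A. Morimoto, \emph{Sur la classification des espaces fibr\'es vectoriels holomorphes sur un tore complexe admettant des connexions holomorphes}, Nagoya Math. J. 15 (1959).

\bibitem[MR84]{MR84} V. B. Mehta, A. Ramanathan, \emph{Restriction of stable sheaves and representations of the fundamental group}, Invent. Math. 77 (1984).

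\bibitem[MZ26a]{MZ26a} S. Matsumura, G. Zhong, \emph{A note on compact K\"ahler varieties with pseudo-effective tangent sheaf}, arXiv:2609.07069.

\bibitem[MZ26b]{MZ26b} S. Matsumura, G. Zhong, \emph{Positivity of compact K\"ahler varieties admitting an int-amplified endomorphism}, arXiv:2609.09869.

\bibitem[Rag72]{Rag72} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Rau15]{Rau15} H. Raufi, \emph{Singular hermitian metrics on holomorphic vector bundles}, Ark. Mat. 53 (2015).

\bibitem[Sim92]{Sim92} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

\bibitem[Vie95]{Vie95} E. Viehweg, \emph{Quasi-projective moduli for polarized manifolds}, Springer, 1995.

\end{thebibliography}

\end{document}
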